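\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[allcolors=blue,colorlinks]{hyperref}

\newcommand{\ra}{\rightarrow}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\QHh}{\vec{\mathcal{H}}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Free}{\mathfrak{F}}
\newcommand{\loc}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\mod}{\operatorname{mod}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
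\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{numb}[proposition]{\!\!}
\numberwithin{equation}{section}

\begin{document}
\title{Noncommutative proper curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $\Hh$ be an integral noetherian category of Krull dimension one
  over an arbitrary field, with a structure sheaf, with finite
  dimensional Hom- and $\Ext^1$-spaces and without torsionfree
  injectives. We assume neither heredity, nor Serre duality, nor the
  existence of a homogeneous coordinate ring. Our main result is a
  dichotomy: either $\Hh$ is the category of coherent modules over an
  order on a possibly singular projective curve, or $\Hh$ has exactly
  one point. The second case occurs. We construct smooth and proper
  examples whose function field is a free skew field, so that proper
  curves need not be finite over their centres. For the function field
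  of a critical object in any Hom-finite noetherian category we show
  that the centralizers of transcendental elements are algebraic
  function skew fields in one variable. Over an uncountable field the
  function field itself is algebraic, or is an algebraic function skew
  field, or contains a free algebra.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We ask how much of the geometry of a projective curve is forced by the
finiteness properties of its category of coherent sheaves. Let $k$ be
a field and $\Hh$ a small abelian $k$-category. We write $\Hh_0$ for
the subcategory of objects of finite length, and call an object
\emph{torsionfree} if it has no simple subobject. Consider the
following conditions.
\begin{itemize}
\item[(PC~1)] All objects are noetherian, and all Hom-spaces are finite
  dimensional.
\item[(PC~2)] All $\Ext^1$-spaces are finite dimensional.
\item[(PC~3)] $\Hh/\Hh_0\simeq\mod(k(\Hh))$ for a skew field $k(\Hh)$,
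  the \emph{function field}, and every object is a quotient of a
  torsionfree one.
\item[(PC~4)] There is a torsionfree object $P$ such that
  $\Hom(P,S)\neq 0$ and $\Ext^1(P,S)=0$ for all simple objects $S$.
\item[(PC~5)] No non-zero torsionfree object is injective.
\end{itemize}
If they all hold, we call $\Hh$ a \emph{noncommutative proper curve}.
The first two conditions express properness, and (PC~3) says that
$\Hh$ is integral of dimension one. The object $P$ serves as structure
sheaf, and (PC~5) excludes degenerate cases.

There is a unique decomposition $\Hh_0=\coprod_{x\in\XX}\Uu_x$ into
non-zero connected categories. The elements of $\XX$ are the
\emph{points} of $\Hh$. Thus two simple objects belong to the same
point if and only if they are joined by a chain of non-split
extensions.

The familiar examples come from orders. By an \emph{order} on an
integral projective curve $X$ we mean a coherent torsionfree
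$\Oo_X$-algebra $\Aa$ whose generic fibre is a central simple
$k(X)$-algebra. Both $X$ and $\Aa$ may have arbitrary singularities.

\begin{theorem}[Structure theorem]\label{thm:structure}
  Let $k$ be any field. For a small abelian $k$-category $\Hh$ the
  following are equivalent:
  \begin{enumerate}
  \item[(a)] $\Hh$ is a noncommutative proper curve with at least two
    points.
  \item[(b)] $\Hh\simeq\coh(\Aa)$ for an order $\Aa$ on an integral
    projective curve over $k$.
  \end{enumerate}
\end{theorem}

The principle that noncommutative curves are finite over their centres
rests on two theorems, both surveyed in~\cite{SV}.
Artin-Stafford~\cite{AS} proved it for curves which are given by a
graded domain of quadratic growth. Reiten-van den Bergh~\cite{RV}
classified the noetherian hereditary categories with Serre duality over
an algebraically closed field. Over arbitrary fields the hereditary
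case was taken up by Lenzing-Reiten~\cite{LR} and by Kussin~\cite{K},
whose article is our starting point. There, Serre duality and the
presence of infinitely many points yield a hereditary order on a
regular curve, \cite[Thm.~7.11]{K}. The method of~\cite{RV,K} is to
construct an ample pair in the sense of Artin-Zhang~\cite{AZ} by means
of tubular shifts, and then to apply~\cite{AS}. It depends on heredity
and on Serre duality. In the theory of singular noncommutative curves,
see~\cite{BDG}, the order is part of the definition.
Theorem~\ref{thm:structure} characterizes the integral projective
curves of that theory intrinsically. Projectivity is one of its
conclusions.\medskip

The main step concerns the function field, and it needs only the first
two axioms. An object $L$ is \emph{critical} if it has infinite length
and all its proper quotients have finite length. Its endomorphism ring
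$k(L)$ in $\Hh/\Hh_0$ is a skew field. By an \emph{algebraic function
skew field} we mean a skew field of finite dimension over its centre,
where the centre is finitely generated of transcendence degree one over
$k$. The \emph{support} of $L$ is defined in~\ref{nr:lattices}; it
contains the points of all simple subquotients of $L$. In
Section~\ref{sec:two-points} we prove:

\begin{theorem}[Two points suffice]\label{thm:two-points}
  Assume (PC~1) and (PC~2). Let $L$ be a critical object whose support
  contains at least two points. Then $k(L)$ is either finite
  dimensional over $k$ or an algebraic function skew field.
\end{theorem}

The proof does not use~\cite{AS}. We construct functions with
prescribed poles from the finiteness of $\Ext^1$, in the spirit of the
adelic approach to the Riemann-Roch theorem and of Iwasawa's
characterization of adele rings~\cite{I}. Two points give room for two
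\emph{commuting} transcendental functions without common pole, and such
a pair determines the function field. The order is then constructed in
Section~\ref{sec:orders}.\medskip

The assumption on the points is essential. Without it the principle
fails, as we show in Section~\ref{sec:one-point}.

\begin{theorem}\label{thm:free}
  For every field $k$ and every $n\geq 2$ there is a noncommutative
  proper curve $\Hh$ with one point whose function field is the free
  skew field on $n$ generators over $k$. It has global dimension at
  most two and is derived equivalent to a finite dimensional hereditary
  path algebra. In particular, its derived category is smooth and
  proper.
\end{theorem}

Even so, the function fields retain a one-dimensional character. This
is the subject of Section~\ref{sec:centralizers}, where only the first
axiom is assumed.

\begin{theorem}\label{thm:alternative}
  Assume (PC~1), and let $L$ be a critical object.
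  \begin{enumerate}
  \item[(1)] If $t\in k(L)$ is transcendental over $k$, then its
    centralizer in $k(L)$ is an algebraic function skew field.
  \item[(2)] If $k$ is uncountable, then $k(L)$ is algebraic over $k$,
    or is an algebraic function skew field, or contains a free
    $k$-algebra on two generators.
  \end{enumerate}
\end{theorem}

For the free skew field, statement (1) goes back to Cohn and Schofield,
see~\cite[Ch.~11]{Sch}. By~(2), the conclusion of the free subalgebra
conjecture of Makar-Limanov and Stafford (see~\cite{BR1}) holds for all
non-algebraic skew fields $k(L)$ over an uncountable field. Our proof
of~(2) verifies a criterion of Bell-Rogalski~\cite{BR1,BR2}, which is
based on Makar-Limanov's method~\cite{ML}. We do not attempt to
classify the curves with one point.

\section{Basic concepts}
In this section and the next we assume only (PC~1). The length of an
object $T$ is denoted by $\ell(T)$. Transcendental always means
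transcendental over $k$.

\begin{numb}[Torsion objects]
  We regard $\Hh$ as the category of noetherian objects in its direct
  limit closure $\QHh$, a locally noetherian Grothendieck
  category~\cite{G}. For $M\in\Hh$ the functors $\Hom(M,-)$ and
  $\Ext^1(M,-)$ commute with directed unions. An object of $\QHh$ is
  \emph{torsion} if it is the union of its subobjects of finite length.
  The torsion objects are closed under subobjects, quotients and
  extensions. Each of them has a functorial decomposition
  $T=\bigoplus_{x\in\XX}T_x$, where $T_x$ is a union of objects from
  $\Uu_x$.

  \emph{Throughout, $Y$ denotes a subset of $\XX$ and $Z$ its
  complement.} We put $\Uu_Y=\coprod_{x\in Y}\Uu_x$ and
  $T_Y=\bigoplus_{x\in Y}T_x$, and call $T$ \emph{$Y$-torsion} if
  $T=T_Y$. Between a $Y$-torsion and a $Z$-torsion object both $\Hom$
  and $\Ext^1$ vanish.
\end{numb}

\begin{numb}[The sheaf of rational functions]
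  We fix a critical object $L$. It is torsionfree. Let $I$ be its
  injective envelope in $\QHh$, and define $L\subseteq E\subseteq I$ by
  requiring $E/L$ to be the largest torsion subobject of $I/L$. We put
  $D=\End(E)$.
\end{numb}

\begin{lemma}\label{lem:E}
  Let $0\neq N\subseteq E$. Then $E/N$ is torsion, and restriction
  $D\ra\Hom(N,E)$ is bijective. Moreover, $D$ is a skew field
  isomorphic to $k(L)$.
\end{lemma}
\begin{proof}
  Since $N\cap L\neq 0$, the object $L/(N\cap L)$ has finite length, so
  $E/N$ is torsion. The objects $E$ and $I/E$ are torsionfree. Hence
  $\Hom(T,E)=0=\Ext^1(T,E)$ for every torsion object $T$, which gives
  the bijectivity. It follows that every non-zero $d\in D$ is a
  monomorphism with torsion cokernel. Such a monomorphism splits, and
  thus is an isomorphism. Finally, $k(L)$ is the direct limit of the
  spaces $\Hom(L',L)$ with $0\neq L'\subseteq L$. Each of these
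  morphisms extends uniquely to $E$, and each $d\in D^{\times}$
  restricts to a morphism $L\cap d^{-1}L\ra L$.
\end{proof}

\begin{numb}[Lattices]\label{nr:lattices}
  Let $V=E^m$. A \emph{lattice} in $V$ is a noetherian subobject $N$
  such that $V/N$ is torsion. If $V$ is not mentioned, then $V=E$; in
  this case the lattices are just the non-zero noetherian subobjects.
  Lattices are closed under finite sums, finite intersections and
  automorphisms of $V$. If $N'\subseteq N$ are lattices, then $N/N'$
  has finite length. Every lattice in $E^m$ lies between $(M')^m$ and
  $M^m$ for suitable lattices $M'\subseteq M$ in $E$.

  For a lattice $N$ in $V$ we define $N\subseteq N\loc{Y}\subseteq V$ by
  $$N\loc{Y}/N=(V/N)_Z,\quad\text{so that}\quad
  V/N\loc{Y}\simeq(V/N)_Y.$$
  We say that $M\subseteq N$ holds \emph{at $Y$} if
  $M\subseteq N\loc{Y}$. This holds at $Y$ if and only if it holds at
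  each point of $Y$, and at $\XX$ it is the ordinary inclusion. For
  noetherian $M$ it holds at all but finitely many points. For
  $a\in\End(V)$ we have $aN\subseteq N'$ at $Y$ if and only if
  $a(N\loc{Y})\subseteq N'\loc{Y}$. In particular, the endomorphisms
  $a$ with $aN\subseteq N$ at $Y$ form a $k$-subalgebra. We say that
  they \emph{preserve $N$ at $Y$}.

  Lattices can be \emph{glued}. Given $N$ and $N'$, put $N''=N\cap N'$.
  The preimage in $V$ of $(N/N'')_Y\oplus(N'/N'')_Z$ is a lattice which
  agrees with $N$ at $Y$ and with $N'$ at $Z$.

  The \emph{support} of $L$ is the set of points at which some two
  lattices in $E$ differ.
\end{numb}

\begin{lemma}\label{lem:PI}
  Let $t\in D$ be transcendental, and let $W$ be a subring with
  $k(t)\subseteq W\subseteq D$ which has finite left dimension over
  $k(t)$. Then $W$ is an algebraic function skew field.
\end{lemma}
\begin{proof}
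  Right multiplication with a non-zero element of $W$ is an injective
  $k(t)$-linear endomorphism of $W$, hence bijective. So $W$ is a skew
  field, and $W^{\mathrm{op}}$ embeds into a matrix ring over $k(t)$.
  By Kaplansky's theorem~\cite[13.3.8]{MR} it is finite dimensional
  over its centre $K$. The field $K(t)\subseteq W$ is finite over both
  $k(t)$ and $K$. Hence $K$ is finitely generated of transcendence
  degree one.
\end{proof}

\section{Centralizers and free subalgebras}\label{sec:centralizers}
Let $t\in D$ be transcendental and $F=k(t)$. For a lattice $N$ we put
$$N_j=N+tN+\dots+t^jN\quad\text{and}\quad FN=\sum_{c\in F}cN.$$
Then $FN$ is the directed union of the lattices $p^{-1}N_j$, where
$0\neq p\in k[t]$ and $j\geq 0$. Multiplication with $t$ induces
epimorphisms $N_j/N_{j-1}\ra N_{j+1}/N_j$. For $j\gg 0$ these objects
are therefore isomorphic to a fixed object $T(N)$ of finite length.

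\begin{lemma}[Linear growth]\label{lem:growth}
  Let $M\in\Hh$. Let $\Phi$ be the functor $\Hom(M,-)$ or, if (PC~2)
  holds, the functor $\Ext^1(M,-)$. Then
  $$\dim_F\Phi(FN)\leq\dim_k\Phi(T(N)).$$
\end{lemma}
\begin{proof}
  Let $e=\dim_k\Phi(T(N))$. Since $\Phi$ is half exact, there is a
  constant $c$ with $\dim_k\Phi(N_j)\leq c+je$ for all $j$. Let
  $\xi_1,\dots,\xi_m\in\Phi(FN)$ be linearly independent over $F$.
  After multiplication with a non-zero polynomial in $t$, they all come
  from some $\Phi(N_a)$. The elements $t^i\xi_l$ with $0\leq i\leq j$
  are linearly independent over $k$, and they come from
  $\Phi(N_{a+j})$. Thus $m(j+1)\leq c+(a+j)e$ for all $j$, and
  $m\leq e$ follows.
\end{proof}

We now choose a lattice $M$ such that $\ell((M+tM)/M)$ is as small as
possible. For $u\in D$ we write $\partial u=tu-ut$.

\begin{lemma}[Rigidity]\label{lem:rigidity}
  Let $G\subseteq E$ be a non-zero $F$-stable subobject and $u\in D$.
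  If $(\partial u)M\subseteq G$, then $uM\subseteq G$.
\end{lemma}
\begin{proof}
  Let $h\colon E\ra E/G$ be $u$ followed by the projection. The field
  $F$ acts on the torsion object $E/G$, and $ht=th$ holds on $M$. The
  objects $J_0=hM$ and $J_1=hM_1=J_0+tJ_0$ have finite length. The
  kernels $M'$ and $M''$ of $h$ on $M$ and on $M_1$, respectively, are
  lattices, and $M'+tM'\subseteq M''$. Hence
  $$\ell((M'+tM')/M')\leq\ell(M''/M')=\ell(M_1/M)+\ell(J_0)-\ell(J_1).$$
  By the choice of $M$ we get $J_0=J_1$. So $t$ induces an endomorphism
  of $J_0$. Since $\End(J_0)$ is finite dimensional, a non-zero
  polynomial in $t$ annihilates $J_0$. This polynomial acts invertibly
  on $E/G$, and we conclude $J_0=0$.
\end{proof}

For $u=1$ the lemma says that $E_t:=FM$ is the \emph{smallest} non-zero
$F$-stable subobject of $E$. We put
$$W(t)=\{d\in D\mid dE_t\subseteq E_t\}.$$

\begin{proposition}\label{prop:W}
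  \begin{enumerate}
  \item[(1)] $W(t)$ has finite left dimension over $F$, and is an
    algebraic function skew field.
  \item[(2)] An element $d\in D$ lies in $W(t)$ if and only if the
    bimodule $FdF$ has finite left dimension over $F$. In particular,
    $W(t)$ contains the centralizer of $t$.
  \item[(3)] If $s$ is transcendental and commutes with $t$, then
    $E_s=E_t$, and hence $W(s)=W(t)$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (1) Restriction embeds $W(t)$ into $\Hom(M,FM)$. Now apply
  Lemmas~\ref{lem:growth} and~\ref{lem:PI}.

  (2) The condition is necessary by~(1). Conversely, let $d\neq 0$, and
  let $d_1,\dots,d_m$ be a left basis of $FdF$. The object
  $G=\bigcap_i d_i^{-1}E_t$ is non-zero, and every element of $FdF$
  maps it into $E_t$. Applied to the elements $d_ic$ with $c\in F$,
  this shows that $G$ is $F$-stable. Thus $E_t\subseteq G$ and
  $dE_t\subseteq E_t$.

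  (3) By~(2) we have $k(s)\subseteq W(t)$. So $E_t$ is $k(s)$-stable,
  and $E_s\subseteq E_t$. The converse inclusion holds by symmetry.
\end{proof}

\begin{lemma}\label{lem:derivation}
  Assume that $t$ is central in $W=W(t)$, and that $W\neq D$. Then the
  map induced by $\partial$ on $D/W$ is injective, but not surjective.
\end{lemma}
\begin{proof}
  The map $\partial$ is left $F$-linear, so $D/W$ is a module over the
  polynomial ring $F[\partial]$. We claim that it is torsionfree. If
  the class of $u$ is a torsion element, then $W+F[\partial]u$ has
  finite left dimension over $F$. Because of $vt=tv-\partial v$ this
  space is stable under right multiplication with $t$, and then, by
  finite dimensionality, with $F$. So it contains $FuF$, and $u\in W$
  by Proposition~\ref{prop:W}~(2). This proves the claim, and with it
  the injectivity.

  Suppose that $\partial$ is surjective on $D/W$. Choose $u_0\notin W$
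  and, inductively, $u_{j+1}$ with $\partial u_{j+1}\in u_j+W$. The
  $u_j$ are left linearly independent over $F$: applying $\partial^m$
  to a non-trivial relation between $u_0,\dots,u_m$ would show that the
  class of $u_0$ is a torsion element. Let $N=M+u_0M$. Then
  $WM\subseteq E_t\subseteq FN$. If $u_jM\subseteq FN$, then
  $(\partial u_{j+1})M\subseteq FN$, and Lemma~\ref{lem:rigidity} gives
  $u_{j+1}M\subseteq FN$. Hence all $u_j$ lie in $\Hom(M,FN)$. This
  contradicts Lemma~\ref{lem:growth}.
\end{proof}

\begin{numb}[The criterion of Bell-Rogalski]\label{nr:BR}
  We need two results on an arbitrary division algebra $D$ over $k$.
  Free algebra means free $k$-algebra on two generators.
  \begin{enumerate}
  \item[(i)] Let $\sigma$ be a $k$-automorphism of $D$ with fixed ring
    $W$, and let $b\in D\setminus W$. Assume that
    $\sigma(u)-u\in W+Wb$ implies $u\in W$. Then the quotient skew
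    field $D(z;\sigma)$ of the twisted polynomial ring $D[z;\sigma]$
    contains a free algebra, \cite[Thm.~2.2]{BR1}.
  \item[(ii)] Let $k$ be uncountable and $\lambda$ a central variable.
    If $D(\lambda)$ contains a free algebra, then so does $D$,
    \cite[Prop.~2.1]{BR2}.
  \end{enumerate}
\end{numb}

\begin{proof}[Proof of Theorem~\ref{thm:alternative}]
  (1) The centralizer lies between $F$ and $W(t)$, so
  Lemma~\ref{lem:PI} applies.

  (2) Assume that $D$ is neither algebraic nor an algebraic function
  skew field. Let $t$ be transcendental and $W=W(t)$. Then $W\neq D$.
  By Proposition~\ref{prop:W}~(3) we may replace $t$ by a
  transcendental element of the centre of $W$. Then $W$ is the fixed
  ring of $\sigma\colon u\mapsto tut^{-1}$, and
  $\sigma(u)-u=\partial(ut^{-1})$. By Lemma~\ref{lem:derivation} there
  is $b\notin W+\partial D$.

  Let $\partial(ut^{-1})=w+w'b$ with $w,w'\in W$. Since $\partial$ is
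  left $W$-linear, the choice of $b$ forces $w'=0$. Then $u\in W$, by
  the injectivity in Lemma~\ref{lem:derivation}. By~\ref{nr:BR}~(i) the
  skew field $D(z;\sigma)$ contains a free algebra. The element
  $\lambda=t^{-1}z$ is central, and $D(z;\sigma)=D(\lambda)$. The
  assertion follows from~\ref{nr:BR}~(ii).
\end{proof}

\begin{remark}
  If $dt=qtd$ with $q\in k^{\times}$, or if $dt=td+1$, then $d\in W(t)$
  by Proposition~\ref{prop:W}~(2). Hence $k(L)$ contains no quantum
  plane, including the commutative one, and no Weyl algebra, since these
  algebras have quadratic growth.
\end{remark}

\section{Two points and the function field}\label{sec:two-points}
We now assume (PC~1) and (PC~2), and that both $Y$ and its complement
$Z$ meet the support of $L$. We call $Z$ \emph{large} if
$\Hom(M,(E/M)_Z)$ is infinite dimensional for some lattice $M$, and
likewise for $Y$.

\begin{lemma}\label{lem:large}
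  Let $Z$ be large.
  \begin{enumerate}
  \item[(1)] For any lattices $N$ and $N'$ there is $f\in D^{\times}$
    with $fN\subseteq N'$ at $Y$.
  \item[(2)] There are a lattice $N$ and a transcendental element $f$
    such that $f$ preserves $N$ at $Y$, but $f^{-1}$ does not.
  \item[(3)] $Y$ is large.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Let $M$ be as in the definition, and $T=(E/M)_Z$. By gluing we
  may assume that $N$ and $N'$ agree with $M$ at $Z$. Then
  $(E/N')_Z\simeq T$. Since $N/(N\cap M)$ and $M/(N\cap M)$ lie in
  $\Uu_Y$, we have $\Hom(N,T)\simeq\Hom(N\cap M,T)\simeq\Hom(M,T)$.
  Consider the exact sequence
  \begin{equation}\label{eq:RR}
    D=\Hom(N,E)\ra\Hom(N,E/N')\ra\Ext^1(N,N').
  \end{equation}
  The summand $\Hom(N,(E/N')_Z)$ of the middle term is infinite
  dimensional, and the right hand term is finite dimensional. So a
  non-zero element of this summand comes from some $f\in D$, as
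  required.

  (2) Since $Y$ meets the support, there are lattices $N'\subseteq N$
  which differ at $Y$. Choose $f$ as in~(1). If $f^{-1}$ preserved $N$
  at $Y$, then $N\subseteq fN\subseteq N'$ would hold at $Y$. So it
  does not. In particular $f^{-1}\notin k[f]$, and $f$ is
  transcendental.

  (3) The images of $f^{-1},f^{-2},\dots$ in $\Hom(N,(E/N)_Y)$ are
  linearly independent. Otherwise a polynomial in $f^{-1}$ of degree
  $j\geq 1$ would preserve $N$ at $Y$, and multiplication with
  $f^{j-1}$ would show the same for $f^{-1}$.
\end{proof}

\begin{corollary}\label{cor:large}
  If $D$ is infinite dimensional over $k$, then $Y$ and $Z$ are large.
\end{corollary}
\begin{proof}
  The space $D/\End(L)$ embeds into
  $\Hom(L,(E/L)_Y)\oplus\Hom(L,(E/L)_Z)$. So one of the two sets is
  large, and then both are.
\end{proof}

\begin{lemma}[Commuting functions]\label{lem:commuting}
  Let $N$ and $f$ be as in Lemma~\ref{lem:large}~(2). Then there is a
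  transcendental element $g$ which commutes with $f$ and preserves $N$
  at $Z$.
\end{lemma}
\begin{proof}
  Put $s=f^{-1}$. Let $\Pi$ be the $k$-vector space of all pairs
  $(q,g)\in k[s]\times D$ such that
  $$g-q\ \text{preserves $N$ at $Y$},\qquad g\ \text{preserves $N$ at $Z$}.$$
  Each $q\in k[s]$ induces a morphism $N\ra E/N$. If its $Y$-component
  has image zero in $\Ext^1(N,N)$, then by~\eqref{eq:RR} this component
  comes from some $g\in D$, and $(q,g)\in\Pi$. This amounts to finitely
  many linear conditions on $q$, so $\Pi$ is infinite dimensional. The
  pairs with constant $q$ form the finite dimensional subspace
  $k\times\End(N)$.

  For $(q,g)\in\Pi$ we have
  $$(gs-sg)(N\cap fN)\subseteq N+sN.$$
  Indeed, this holds at $Z$ because $g$ preserves $N$ there. It holds
  at $Y$ because $g-q$ preserves $N$ there and has the same commutator
  with $s$. Thus $(q,g)\mapsto gs-sg$ is a linear map from $\Pi$ to the
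  finite dimensional space $\Hom(N\cap fN,N+sN)$. Consequently there is
  $(q,g)\in\Pi$ with $gs=sg$ and with $q$ non-constant.

  Suppose that $g$ is algebraic. The commutative algebra $B=k[f,g-q]$
  preserves $N$ at $Y$. In the commutative ring $k[f,s,g]$ the element
  $q=g-(g-q)$ is integral over $B$, and hence so is $s$. Multiplying an
  integral equation of degree $m$ for $s$ with $f^{m-1}$, we get
  $s\in B$. But $s$ does not preserve $N$ at $Y$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:no-poles}
  If a transcendental element $t$ preserves a lattice $N$ at $Y$, then
  $(E/E_t)_Y=0$.
\end{lemma}
\begin{proof}
  The lattice $N'=N\cap E_t$ satisfies $k(t)N'=E_t$, by minimality of
  $E_t$. For all $j$ we have $N'_j\subseteq N$ at $Y$, and hence
  $\ell((N'_j/N')_Y)\leq\ell(N/N')$. It follows that $T(N')_Y=0$. Let
  $S\in\Uu_Y$ be simple. Then $\Ext^1(S,T(N'))=0$, and
  Lemma~\ref{lem:growth} gives $\Ext^1(S,E_t)=0$. As $\Hom(S,E)=0$, we
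  obtain $\Hom(S,E/E_t)=0$. So the torsion object $(E/E_t)_Y$ has no
  simple subobject.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two-points}]
  Let $D$ be infinite dimensional. Choose $Y$ such that $Y$ and $Z$
  meet the support. Corollary~\ref{cor:large} and
  Lemmas~\ref{lem:large} and~\ref{lem:commuting} provide commuting
  transcendental elements $f$ and $g$ which preserve a lattice at $Y$
  and at $Z$, respectively. By Proposition~\ref{prop:W}~(3) we have
  $E_f=E_g$. By Lemma~\ref{lem:no-poles}, applied to $Y$ and to $Z$,
  both components of the torsion object $E/E_f$ vanish. Hence $E_f=E$,
  and $D=W(f)$ is an algebraic function skew field.
\end{proof}

\begin{example}
  The finite dimensional case does occur. In the category of
  $\mathbb{G}_m$-equivariant coherent sheaves on the projective line,
  the structure sheaf is a critical object $L$ which is supported in
  the two points $0$ and $\infty$, and $k(L)=k$.
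\end{example}

\section{The centre curve and the order}\label{sec:orders}
Let $\Hh$ be a noncommutative proper curve with at least two points. We
call $Y\subseteq\XX$ \emph{affine} if $\emptyset\neq Y\neq\XX$. A
noetherian object of infinite length has a critical quotient. So we can
fix a critical object $L$, and then $D\simeq k(\Hh)$.

\begin{lemma}\label{lem:setup}
  \begin{enumerate}
  \item[(1)] $E$ is injective, and every torsionfree object of $\Hh$ is
    isomorphic to a lattice in some $E^m$.
  \item[(2)] The support of $L$ is $\XX$.
  \item[(3)] $D$ is an algebraic function skew field.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Let $N\in\Hh$ be uniform and torsionfree. Its image in
  $\Hh/\Hh_0$ is uniform and semisimple, hence isomorphic to that of
  $L$. Thus $N$ is critical, and a non-zero subobject of $N$ embeds
  into $L$. Applied to the noetherian subobjects of $I$ containing $L$,
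  this gives $E=I$. An arbitrary torsionfree object $N\in\Hh$ is an
  essential extension of a finite direct sum of uniform ones. Its
  injective envelope is therefore $E^m$. Since $N$ meets each summand,
  $E^m/N$ is torsion.

  We identify $P$ with a lattice in $E^r$.

  (2) Let $S\in\Uu_x$ be simple. The kernel of an epimorphism $P\ra S$
  is a lattice which differs from $P$ at $x$. Both lie between $(M')^r$
  and $M^r$ for lattices $M'\subseteq M$ in $E$, and then $M$ and $M'$
  differ at $x$.

  (3) By (PC~5) the object $E$ is not noetherian, so $E/L$ has infinite
  length. By (PC~4) the functor $\Hom(P,-)$ is exact and faithful on
  $\Hh_0$. Hence $\Hom(P,E/L)$ is infinite dimensional. Since
  $\Ext^1(P,L)$ is finite dimensional, $\Hom(P,E)\simeq D^r$ is
  infinite dimensional as well. Now apply Theorem~\ref{thm:two-points}.
\end{proof}

Let $K$ be the centre of $D$. It is also the centre of the simple
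algebra $A=\End(E^r)$.

\begin{lemma}[Central denominators]\label{lem:denominators}
  Let $Y$ be affine, and let $N$ and $N'$ be lattices in $E^m$. There
  is $c\in K^{\times}$ with $cN\subseteq N'$ at $Y$.
\end{lemma}
\begin{proof}
  We may assume $m=1$. By Corollary~\ref{cor:large} we can use
  Lemma~\ref{lem:large}~(1). Let $R\subseteq D$ be the algebra of
  elements preserving $N$ at $Y$. For $d\in D^{\times}$ there is
  $f\neq 0$ with $fN\subseteq N\cap d^{-1}N$ at $Y$, that is, with
  $f,df\in R$. Thus $D$ is the quotient skew field of the PI-domain
  $R$. By Posner's theorem~\cite[13.6.5]{MR} every element of $D$ has
  the form $ac^{-1}$ with $a\in R$ and $0\neq c\in R\cap K$. Now choose
  $f\neq 0$ with $fN\subseteq N'$ at $Y$, and write $f^{-1}=ac^{-1}$.
  Then $cN=faN\subseteq N'$ at $Y$.
\end{proof}

\begin{lemma}\label{lem:vanishing}
  Let $Y$ be affine, and let $N$ be a lattice in $E^m$ with $m\geq 1$.
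  \begin{enumerate}
  \item[(1)] There is a transcendental $c\in K$ such that
    $cN\loc{Y}\subsetneq N\loc{Y}$.
  \item[(2)] $\Ext^1(P,N\loc{Y})=0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Choose lattices $N'\subseteq N\subseteq N''$ such that $N'$ and
  $N''$ differ at $Y$, and $c\in K^{\times}$ with $cN''\subseteq N'$ at
  $Y$. Then $c$ preserves $N$ at $Y$. If $c^{-1}$ did so too, then
  $N''\subseteq c^{-1}N\subseteq N$ and
  $N\subseteq cN\subseteq N'$ would hold at $Y$, contrary to our
  choice. So the inclusion is strict, and $c$ is transcendental.

  (2) By (PC~4) the functor $\Ext^1(P,-)$ vanishes on torsion objects.
  Hence $\Ext^1(P,N\loc{Y})$ is a quotient of $\Ext^1(P,N)$, and is
  finite dimensional. So it is annihilated by a non-zero polynomial
  $p(c)$. On the other hand $p(c)$ is a monomorphism of $N\loc{Y}$ with
  torsion cokernel, and therefore acts surjectively on
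  $\Ext^1(P,N\loc{Y})$.
\end{proof}

\begin{numb}[Affine pieces]
  Let $\Hh_Y=\Hh/\Uu_Z$. This category is noetherian. If $N$ is a
  lattice in $E^m$, then $\Hom(-,N\loc{Y})$ and $\Ext^1(-,N\loc{Y})$
  vanish on $\Uu_Z$. The same holds for $T\in\Uu_Y$ in place of
  $N\loc{Y}$. Hence, for all $M\in\Hh$,
  \begin{equation}\label{eq:Hom-quotient}
    \Hom_{\Hh_Y}(M,N)=\Hom(M,N\loc{Y}),\qquad
    \Hom_{\Hh_Y}(M,T)=\Hom(M,T).
  \end{equation}
  We put
  $$\Aa(Y)=\End_{\Hh_Y}(P)=\{a\in A\mid aP\subseteq P\ \text{at}\ Y\},
  \qquad\Oo(Y)=\Aa(Y)\cap K.$$
  For $Y=\{x\}$ we write $\Hh_x$, $\Aa_x$ and $\Oo_x$. Then
  $\Aa(Y)=\bigcap_{x\in Y}\Aa_x$ and $\Oo(Y)=\bigcap_{x\in Y}\Oo_x$.
\end{numb}

\begin{proposition}\label{prop:affine}
  Let $Y$ be affine. Then $P$ is a projective generator of $\Hh_Y$, so
  that $\Hom_{\Hh_Y}(P,-)$ is an equivalence $\Hh_Y\ra\mod(\Aa(Y))$. It
  identifies $\Uu_Y$ with the category of modules of finite length.
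\end{proposition}
\begin{proof}
  We show that each epimorphism $N\ra P$ in $\Hh_Y$ splits. By (PC~3)
  we may assume that $N$ is a lattice in some $V=E^m$. After shrinking
  $N$ at $Z$, the epimorphism is given by $\varphi\colon V\ra E^r$ with
  $\varphi N\subseteq P$ and $P/\varphi N\in\Uu_Z$. Being a matrix over
  $D$ with torsion cokernel, $\varphi$ is an epimorphism with kernel
  $V'\simeq E^{m-r}$. Moreover, $N'=N\cap V'$ is a lattice in $V'$, and
  $N'\loc{Y}=N\loc{Y}\cap V'$. The object $P\loc{Y}/\varphi(N\loc{Y})$
  is $Z$-torsion. It is also a subquotient of the $Y$-torsion object
  $V/N\loc{Y}$, and thus is zero. We get an exact sequence
  $$0\ra N'\loc{Y}\ra N\loc{Y}\ra P\loc{Y}\ra 0.$$
  By Lemma~\ref{lem:vanishing}~(2) the inclusion $P\subseteq P\loc{Y}$
  lifts to $N\loc{Y}$. In view of~\eqref{eq:Hom-quotient} this is the
  required splitting. Hence $P$ is projective.

  By Lemma~\ref{lem:vanishing}~(1) a non-zero torsionfree object has
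  infinite length in $\Hh_Y$. So the objects of finite length in
  $\Hh_Y$ are, up to isomorphism, those of $\Uu_Y$. By (PC~4) the
  object $P$ maps onto every simple object of $\Hh_Y$. Since $\Hh_Y$ is
  noetherian and $P$ is projective, every object is a quotient of a
  finite power of $P$.
\end{proof}

\begin{lemma}\label{lem:rings}
  Let $Y$ be affine.
  \begin{enumerate}
  \item[(1)] $\Oo(Y)$ is a noetherian domain of dimension one with
    quotient field $K$. Its non-zero ideals have finite codimension
    over $k$, and its normalization is a finite $\Oo(Y)$-module.
  \item[(2)] $\Aa(Y)$ is a finite module over its centre $\Oo(Y)$, and
    $K\Aa(Y)=A$.
  \item[(3)] There is a bijection $x\mapsto\mathfrak{m}_x$ from $Y$ to
    the set of maximal ideals of $\Oo(Y)$ such that
    $\Aa_x=\Aa(Y)_{\mathfrak{m}_x}$ and $\Oo_x=\Oo(Y)_{\mathfrak{m}_x}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
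  (1), (2) Let $a\in A$. Lemma~\ref{lem:denominators}, applied to
  $P+aP$ and $P$, gives $0\neq c\in\Oo(Y)$ with $ca\in\Aa(Y)$. It
  follows that $\Oo(Y)$ has quotient field $K$, that $K\Aa(Y)=A$, and
  that $\Oo(Y)$ is the centre of $\Aa(Y)$.

  Let $0\neq c\in\Oo(Y)$, and let $T\in\Uu_Y$ be the cokernel of
  $c\colon P\ra P$ in $\Hh_Y$. Then $\Oo(Y)/c\,\Oo(Y)$ embeds into the
  finite dimensional space $\Aa(Y)/c\,\Aa(Y)=\Hom(P,T)$. So $\Oo(Y)$ is
  noetherian of dimension at most one. It is not a field, by
  Lemma~\ref{lem:vanishing}~(1). It contains a finitely generated
  $k$-algebra $B$ with quotient field $K$. The normalization
  $\widetilde{B}$ is a Dedekind domain which is finite over $B$. The
  ring $\widetilde{B}\Oo(Y)$ is finite over $\Oo(Y)$, and it is normal,
  being an overring of a Dedekind domain.

  Since $A\otimes_KA^{\mathrm{op}}\simeq\End_K(A)$, each $K$-linear
  form $A\ra K$ is given by $a\mapsto\sum_ib_iab'_i$. For a non-zero
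  multiple of the form we can take $b_i,b'_i\in\Aa(Y)$, and this
  multiple maps $\Aa(Y)$ into $\Oo(Y)$. Using a basis of such forms we
  embed $\Aa(Y)$ into a free $\Oo(Y)$-module of finite rank.

  (3) A module of finite length is the direct sum of its localizations
  at the maximal ideals of $\Oo(Y)$. As $\Uu_x$ is connected, its
  objects are supported in a single maximal ideal $\mathfrak{m}_x$.
  Every maximal ideal $\mathfrak{m}$ occurs, since
  $\Aa(Y)/\mathfrak{m}\Aa(Y)\neq 0$. Suppose that
  $\mathfrak{m}_x=\mathfrak{m}_y=\mathfrak{m}$ with $x\neq y$. The
  natural projections $T\ra T_x$ define compatible central idempotents
  of the rings $\Aa(Y)/\mathfrak{m}^j\Aa(Y)$. We get a central
  idempotent of the $\mathfrak{m}$-adic completion of $\Aa(Y)$ which
  acts as $1$ on $\Uu_x$ and as $0$ on $\Uu_y$. This is impossible: by
  flatness, the centre of this completion is the completion of
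  $\Oo(Y)$, a local ring.

  For $a\in A$ the equivalence of Proposition~\ref{prop:affine} sends
  $(P+aP)/P$ to the module $(\Aa(Y)+a\Aa(Y))/\Aa(Y)$. We have
  $a\in\Aa_x$ if and only if the $x$-component of this object vanishes.
  This means that the module vanishes at $\mathfrak{m}_x$, that is,
  $a\in\Aa(Y)_{\mathfrak{m}_x}$. Intersection with $K$ gives the
  assertion on $\Oo_x$.
\end{proof}

We equip $\XX$ with the cofinite topology and add a generic point. Let
$X$ be the resulting space, with the sheaves of rings $\Oo$ and $\Aa$
defined above. The next proof recognizes $X$ as a singular curve in
Rosenlicht's description, compare~\cite[Ch.~IV]{Se}.

\begin{proposition}[The centre curve]\label{prop:curve}
  $(X,\Oo)$ is an integral projective curve with function field $K$,
  and $\Aa$ is an order on $X$.
\end{proposition}
\begin{proof}
  Let $C$ be the regular projective curve with function field $K$. For
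  $x\in\XX$ let $C_x$ be the set of closed points $v\in C$ with
  $\Oo_x\subseteq\Oo_{C,v}$. Lemma~\ref{lem:rings} gives the following
  facts. The set $C_x$ is finite and non-empty, and $\Oo_x$ has finite
  codimension in its normalization $\bigcap_{v\in C_x}\Oo_{C,v}$. If
  $x\neq y$ lie in a common affine set, then $C_x\cap C_y=\emptyset$.
  Since $\XX$ is the union of two affine sets, all but finitely many
  $\Oo_x$ are normal.

  Suppose that a closed point $v\in C$ lies in no $C_x$. The functions
  on $C$ which are regular outside $v$ form an infinite dimensional
  space. By the facts just listed, those which lie in all $\Oo_x$ form
  a subspace of finite codimension. But $\bigcap_x\Oo_x\subseteq\End(P)$
  is finite dimensional, a contradiction. So the sets $C_x$ cover the
  closed points of $C$. In particular $\XX$ is infinite. Then any two
  points lie in a common affine set, and the $C_x$ form a partition.

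  Let $Y$ be affine and cofinite. The normalization of $\Oo(Y)$ is the
  coordinate ring of the affine curve $C\setminus\bigcup_{x\in Z}C_x$.
  By the Artin-Tate lemma $\Oo(Y)$ is a finitely generated $k$-algebra.
  By Lemma~\ref{lem:rings}~(3) the open subspace of $X$ given by $Y$ is
  $\Spec\Oo(Y)$, and on it $\Aa$ is the sheaf associated with $\Aa(Y)$.
  Thus $X$ is an integral one-dimensional scheme of finite type, with a
  finite surjective morphism $C\ra X$. Hence $X$ is proper, and a
  proper curve is projective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
  (a)$\Rightarrow$(b) For $M\in\Hh$ and for $Y$ affine and cofinite we
  put $$\Gamma(M)(Y)=\Hom_{\Hh_Y}(P,M).$$
  For two such sets $Y'\subseteq Y$ there is a natural map
  $\Gamma(M)(Y)\otimes_{\Oo(Y)}\Oo(Y')\ra\Gamma(M)(Y')$. Both sides are
  exact functors on $\Hh_Y$, and the map is bijective for the generator
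  $P$. So it is always bijective. We obtain an exact functor
  $\Gamma\colon\Hh\ra\coh(\Aa)$. It annihilates no non-zero object, and
  hence is faithful. For a lattice $N$ in $V=E^m$ the sheaf $\Gamma(N)$
  is torsionfree, with generic fibre $\Hom(P,V)=\Hom(E^r,V)$ and with
  stalks $\Hom(P,N\loc{x})$.

  \emph{$\Gamma$ is full on lattices.} Let $N\subseteq V$ and
  $N'\subseteq V'$ be lattices. On the generic fibres a morphism
  $\Gamma(N)\ra\Gamma(N')$ is given by composition with some
  $\varphi\colon V\ra V'$. For each $x$ this maps $\Hom(P,N\loc{x})$
  into $\Hom(P,N'\loc{x})$. Since $P$ generates $\Hh_x$, we get
  $\varphi N\subseteq N'$ at $x$. Thus $\varphi N\subseteq N'$.

  \emph{Each torsionfree $\Mm\in\coh(\Aa)$ comes from a lattice.} We
  identify the generic fibre of $\Mm$ with some $\Hom(P,V)$, and choose
  any lattice $N$ in $V$. Then $\Mm$ and $\Gamma(N)$ have the same
  stalks outside a finite set. For $x$ in this set let
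  $\psi_1,\dots,\psi_n$ generate the $\Aa_x$-module $\Mm_x$. Then
  $\sum_i\psi_iP$ is a lattice in $V$. Since $P$ is projective in
  $\Hh_x$, its image under $\Gamma$ has stalk $\Mm_x$ at $x$. Gluing
  these finitely many lattices with $N$ gives a lattice with image
  $\Mm$.

  Every coherent $\Aa$-module is the cokernel of a morphism between
  torsionfree ones, so $\Gamma$ is dense. Finally, let
  $\psi\colon\Gamma(M)\ra\Gamma(M')$ be arbitrary. Choose epimorphisms
  $\pi\colon N\ra M$ and $\pi'\colon N'\ra M'$ with $N$ and $N'$
  torsionfree. The fibre product of $\psi\Gamma(\pi)$ and $\Gamma(\pi')$
  is torsionfree. So it is of the form $\Gamma(N'')$ for a lattice
  $N''$, with projections $\Gamma(\alpha)$ and $\Gamma(\alpha')$, and
  $\psi\Gamma(\pi\alpha)=\Gamma(\pi'\alpha')$. As $\Gamma$ is exact and
  faithful, $\pi\alpha$ is an epimorphism and $\pi'\alpha'$ vanishes on
  its kernel. The induced morphism $M\ra M'$ is mapped to $\psi$. Hence
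  $\Gamma$ is an equivalence.\medskip

  (b)$\Rightarrow$(a) Conditions (PC~1) to (PC~3) are standard, and
  (PC~4) holds with $P=\Aa$. Let $\Delta$ be an ample effective Cartier
  divisor. If $\Mm$ is injective, then the inclusions
  $\Aa(-(j+1)\Delta)\subseteq\Aa(-j\Delta)$ induce surjections
  $H^0(\Mm(j\Delta))\ra H^0(\Mm((j+1)\Delta))$. For a torsionfree
  $\Mm\neq 0$ the dimensions of these spaces are unbounded. This proves
  (PC~5). Simple sheaves over different closed points of $X$ belong to
  different points of $\coh(\Aa)$.
\end{proof}

\begin{corollary}
  Let $\Hh$ be a noncommutative proper curve with at least two points.
  \begin{enumerate}
  \item[(1)] $\Hh$ has infinitely many points, each with finitely many
    simple objects, and $\Hh$ has an ample pair in the sense
    of~\cite{AZ}.
  \item[(2)] If $\Hh$ is hereditary, then it is a weighted
    noncommutative regular projective curve in the sense of~\cite{K}.
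  \end{enumerate}
\end{corollary}
\begin{proof}
  (1) The points are the closed points of $X$, and the twist with an
  ample line bundle on $X$ gives an ample pair. (2) The quotient
  categories $\mod(\Aa(Y))$ are hereditary. By~\cite[Thm.~2.6]{H} the
  centres $\Oo(Y)$ are then Dedekind domains. So $\Aa$ is a hereditary
  order on a regular curve, and \cite[Thm.~7.11]{K} applies.
\end{proof}

\section{Curves with one point}\label{sec:one-point}
By Theorem~\ref{thm:structure} a curve with one point is never given by
an order. This can happen even if the function field is commutative.

\begin{example}[Coherent systems]
  Let $X$ be a regular projective curve. Let $\Hh$ be the abelian
  category of pairs $(U,\Mm)$, consisting of a finite dimensional
  vector space $U$ and a coherent sheaf $\Mm$, together with a linear
  map $U\ra H^0(\Mm)$; see~\cite{KN,FN}. It satisfies (PC~1). Its simple
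  objects are $S=(k,0)$ and $S_x=(0,k(x))$, and
  $\Hh/\Hh_0\simeq\mod(k(X))$. Every object is a quotient of a direct
  sum of objects $(0,\Oo(-j))$ and of copies of $(k,\Oo)$, taken with
  the section $1$. All these are torsionfree. The object $(k,\Oo)$ is
  projective, and $\Ext^1((0,\Oo(-j)),(U,\Mm))=H^1(\Mm(j))$. This gives
  (PC~2) to (PC~5), with $P=(k,\Oo)\oplus(0,\Oo)$. The non-split
  sequences $0\ra S_x\ra(k,k(x))\ra S\ra 0$ show that there is only one
  point.
\end{example}

\subsection*{Curves with a free function field}
The projective line is obtained from the Kronecker algebra by tilting
with respect to the defect. We apply the same procedure to a wild
Kronecker algebra. The ingredients are known: tilting in the sense of
Happel-Reiten-Smal\o~\cite{HRS}, the noetherianness argument for hearts
of discrete stability conditions~\cite{AP}, and the theory of rank
functions of Cohn and Schofield~\cite{C,Sch}. The result differs from
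the hereditary, non-noetherian projective lines which are attached to
the same algebras in~\cite{Mi}.

\begin{numb}[The construction]
  Let $n\geq 2$, and let $\Lambda$ be the path algebra of the quiver
  with arrows $x_0,\dots,x_n\colon 1\ra 2$. We regard modules as
  representations. For a module $M$ of dimension vector $(a,b)$ we put
  $\theta(M)=b-na$. The indecomposable projectives $Q_1$ and $Q_2$ have
  dimension vectors $(1,n+1)$ and $(0,1)$, so $\theta(Q_i)=1$. The
  Euler form is $\langle(a,b),(a',b')\rangle=aa'+bb'-(n+1)ab'$. Let
  \begin{align*}
    \Tt&=\{M\mid\theta(M')<0\ \text{for all non-zero quotients $M'$ of $M$}\},\\
    \Ff&=\{M\mid\theta(M')\geq 0\ \text{for all submodules $M'$ of $M$}\},\\
    \Ss&=\{M\in\Ff\mid\theta(M)=0\}.
  \end{align*}
  Then $(\Tt,\Ff)$ is a torsion pair in $\mod(\Lambda)$: the torsion
  part of a module is a minimal one among the submodules with the least
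  value of $\theta$. The projectives lie in $\Ff$, and the simple
  module of dimension vector $(1,0)$ lies in $\Tt$. The cokernel $S_0$
  of $x_0\colon Q_2\ra Q_1$ has dimension vector $(1,n)$ and lies in
  $\Ss$.

  Let $\Hh\subseteq\mathcal{D}^b(\mod(\Lambda))$ be the heart consisting
  of the complexes with $H^0\in\Ff$, with $H^1\in\Tt$ and without other
  cohomology. Its objects are the sums $B\oplus T[-1]$ with $B\in\Ff$
  and $T\in\Tt$. Since $\Ff$ contains the projectives,
  $\mathcal{D}^b(\Hh)\simeq\mathcal{D}^b(\mod(\Lambda))$, see~\cite{HRS}
  and~\cite[Prop.~5.4.3]{BV}. So all Hom- and Ext-spaces in $\Hh$ are
  finite dimensional, and $\Ext^3$ vanishes.

  The function $\theta$ is additive and non-negative on $\Hh$. It
  vanishes precisely on $\Ss$, which therefore is a Serre subcategory
  of $\Hh$. The objects of $\Ss$ have finite length in $\Hh$, bounded by
  their dimension.

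  Let $S\in\Ss$, $B\in\Ff$ and $T\in\Tt$ be non-zero. The dimension
  vector of $S$ is $(m,nm)$ with $m>0$. If $(a,b)$ denotes that of $B$,
  respectively of $T$, then
  $$\langle S,B\rangle=m(a-b)<0,\qquad
  \langle T,S\rangle=m\bigl(n\theta(T)+(1-n)a\bigr)<0.$$
  Consequently
  \begin{equation}\label{eq:Euler}
    \Ext^1_{\Hh}(S,B)\neq 0\quad\text{and}\quad
    \Hom_{\Hh}(T[-1],S)\neq 0.
  \end{equation}
\end{numb}

\begin{lemma}\label{lem:heart}
  \begin{enumerate}
  \item[(1)] $\Hh$ is noetherian.
  \item[(2)] $\Hh/\Ss$ is semisimple, and $L=Q_2$ is its only simple
    object.
  \item[(3)] $\Hh_0=\Ss$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) On an ascending chain of subobjects of $M\in\Hh$ the function
  $\theta$ is eventually constant. Passing to a quotient of $M$, we may
  assume that all members of the chain lie in $\Ss$. By the long exact
  cohomology sequence they are then submodules of $H^0(M)$. So the chain
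  becomes stationary.

  (2) The object $L$ is simple in $\Hh/\Ss$, since $\theta(L)=1$.
  Moreover $x_0$ becomes an isomorphism $L\simeq Q_1$. Every $B\in\Ff$
  is a quotient in $\Hh$ of a projective module. A projective
  resolution $0\ra Q'\ra Q\ra T\ra 0$ of $T\in\Tt$ gives an exact
  sequence $0\ra T[-1]\ra Q'\ra Q\ra 0$ in $\Hh$. Hence every object of
  $\Hh/\Ss$ is a finite direct sum of copies of $L$.

  (3) Suppose that $M\notin\Ss$ is simple in $\Hh$, and let
  $0\neq T\in\Tt$. There are no non-zero morphisms from $\Ff$ to
  $\Tt[-1]$. In particular $T[-1]$ has no non-zero subobject in $\Ss$.
  Since $M$ is simple, we get
  $\Hom_{\Hh}(M,T[-1])=\Hom_{\Hh/\Ss}(M,T[-1])$, which is non-zero
  by~(2). So the indecomposable object $M$ lies in $\Tt[-1]$.
  By~\eqref{eq:Euler} it then embeds into $S_0$, a contradiction.
\end{proof}

\begin{numb}[The free skew field]\label{nr:Cohn}
  Let $\Free$ be the free skew field over $k$ on $y_1,\dots,y_n$, and
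  put $y_0=1$. Let $A_0,\dots,A_n$ be $m\times m$-matrices over $k$. By
  a theorem of Cohn (see~\cite[Ch.~6]{C} and~\cite{FR}), the matrix
  $\sum_iA_iy_i$ is singular over $\Free$ if and only if there are
  subspaces $U,U'\subseteq k^m$ with $\dim U'<\dim U$ and
  $A_iU\subseteq U'$ for all $i$. Passing to annihilators, one sees
  that this condition does not change if all $A_i$ are transposed.
\end{numb}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
  We have shown (PC~1) and (PC~2). The objects of $\Tt[-1]$ are
  torsionfree. So are the projective modules, because $\theta$ is
  positive on their non-zero submodules. Together with
  Lemma~\ref{lem:heart} this gives (PC~3). Let $P=T[-1]$ with
  $0\neq T\in\Tt$. For $S\in\Ss$ we have
  $\Ext^1_{\Hh}(P,S)=\Ext^2_{\Lambda}(T,S)=0$, so (PC~4) follows
  from~\eqref{eq:Euler}. No non-zero object is injective,
  by~\eqref{eq:Euler} and since $\Ext^1_{\Hh}(\Lambda,T[-1])\simeq T$.
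  Any two simple objects have a non-split extension, again
  by~\eqref{eq:Euler}. Thus $\Hh$ is a noncommutative proper curve with
  one point.

  It remains to determine the function field. Let $G$ be the infinite
  dimensional representation which has $\Free$ at both vertices, and
  where $x_i$ acts by left multiplication with $y_i$. We claim that
  $\Hom_{\Lambda}(S,G)=0=\Ext^1_{\Lambda}(S,G)$ for all $S\in\Ss$.

  Since $\theta\leq 0$ on the quotients of $S$, the module $S$ is
  generated at the vertex $1$. As $\theta(S)=0$, there is an exact
  sequence
  $$0\ra Q_2\otimes k^m\xrightarrow{\ \sum x_i\otimes A_i\ }
  Q_1\otimes k^m\ra S\ra 0.$$
  Suppose that there are subspaces $U$ and $U'$ as in~\ref{nr:Cohn}.
  The cokernel $M$ of $Q_2\otimes U\ra Q_1\otimes U'$ satisfies
  $\theta(M)<0$. By the snake lemma the kernel of the induced map
  $M\ra S$ embeds into $Q_2\otimes(k^m/U)$, so $\theta\geq 0$ on it.
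  Then $\theta$ is negative on the image, contrary to $S\in\Ff$. Hence
  $\sum_iA_i^ty_i$ is invertible over $\Free$. This matrix is obtained
  by applying $\Hom_{\Lambda}(-,G)$ to the resolution, and the claim
  follows.

  Consider the contravariant functor $\Hom(-,G)$, formed in the derived
  category of all $\Lambda$-modules, from $\Hh$ to right
  $\Free$-vector spaces. By the claim it inverts all morphisms with
  kernel and cokernel in $\Ss$, so it factors through $\Hh/\Hh_0$.
  Evaluation at $L$ gives a $k$-linear anti-homomorphism
  $k(\Hh)\ra\Free$ which sends $x_0^{-1}x_i$ to $y_i$. It is bijective,
  because $k(\Hh)$ is a skew field and the $y_i$ generate $\Free$. Since
  $\Free^{\mathrm{op}}\simeq\Free$, the theorem follows.
\end{proof}

\begin{remark}
  On a non-weighted regular projective curve the multiplicities $e(x)$
  are bounded by the skewness, by the local-global principle
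  of~\cite{K}. The curve just constructed admits no such bound. If
  $N\subseteq L$ is a lattice and $L/N$ has dimension vector $(m,nm)$,
  then $\Ext^2_{\Hh}(N,S_0)=0$, and the Euler form gives
  $$\dim_k\Hom(N,S_0)\geq n+m(n-1).$$
  So the fibres of line bundles grow with the colength, like the ranks
  in Schreier's formula for free algebras.
\end{remark}

\end{document}
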